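\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\val}{val}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotic values for stochastic games and backward systems driven by an arbitrary ergodic Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

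\begin{abstract}
Zero-sum stochastic games with finitely many states and actions have a limit value and a uniform value, but both may fail to exist when the state space is infinite. We study finite games whose payoffs also depend on an exogenous Markov chain with a general state space. The players observe the chain as it unfolds, and we only assume that it has an ergodic invariant probability. For almost every initial position we prove that the discounted and the finite horizon values have a common limit, which both players can guarantee uniformly. We represent it as the limit of the values of the finite games obtained by discretizing the chain. No mixing, irreducibility or convexity is needed, and the limit is in general not constant. The main step is a concentration theorem for discounted backward equations, which holds uniformly over all order preserving and additively homogeneous drivers with bounded dependence on the chain. It also gives the vanishing discount limit for systems of backward equations in continuous time.
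\end{abstract}

\noindent\textbf{Keywords.} Stochastic game; limit value; uniform value; nonexpansive map; vanishing discount.

\noindent\textbf{AMS Subject classification:} 91A15; 47H25; 60J05

\section{Introduction}

We are concerned with the long run behaviour of a zero-sum game played in a random environment which the players observe but cannot influence. The environment is a Markov chain $(s_t)_{t\ge0}$ on a standard Borel space $S$, with transition kernel $P$ and an ergodic invariant probability $\mu$. The players control a second state $i_t\in\{1,\dots,D\}$. At stage $t$ they know $(s_t,i_t)$ and the past of the play, and they choose simultaneously actions $a_t$, $b_t$ in two finite sets. Player 2 pays $g_t=g(s_t,i_t,a_t,b_t)$ to Player 1, where $g$ is bounded and Borel. Then $s_{t+1}$ and $i_{t+1}$ are drawn independently, with laws $P(s_t,\cdot)$ and $\pi(\cdot\,|\,i_t,a_t,b_t)$. Put
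\begin{equation}\label{shapley}
F_s(z)_i=\val_{a,b}\Big[g(s,i,a,b)+\sum_{j}\pi(j\,|\,i,a,b)z_j\Big],\quad z\in\R^D,
\end{equation}
where $\val$ is the value of a matrix game, and let $\bF Y(s)=F_s(PY(s))$ for $Y:S\to\R^D$. By dynamic programming \cite{Sh}, the game with payoff $\frac1T\sum_{t<T}g_t$ has the value $v^T=\frac1T\bF^T0$. The game with payoff $\sum_{t\ge0}\lambda(1+\lambda)^{-t-1}g_t$ has the value $v_\lambda=\lambda Y^\lambda$, where $Y^\lambda$ solves the backward equation
\begin{equation}\label{disc}
(1+\lambda)Y^\lambda=\bF Y^\lambda .
\end{equation}
The question is whether $v_\lambda$ and $v^T$ converge, and whether the players can guarantee the limit without knowing the horizon.

For finite $S$ the answers are given by the theorems of Bewley and Kohlberg \cite{BK} and of Mertens and Neyman \cite{MN}. They rest on semi-algebraic geometry, and Neyman \cite{Ne} and Bolte, Gaubert and Vigeral \cite{BGV} extended the method to nonexpansive maps in finite dimension which are semi-algebraic or definable in an o-minimal structure. Outside this framework the values may oscillate, as shown by Vigeral \cite{Vi} and Ziliotto \cite{Zi}. With a single controller, nonexpansive dynamics on a compact state space suffice, see Renault \cite{Re} and Buckdahn, Goreac and Quincampoix \cite{BGQ}. With two players and infinitely many states, the known results need a special structure, such as that of recursive games \cite{LV}, acyclicity \cite{LR} or a Doeblin condition \cite{CLSZ}.

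Random payoffs have mostly been studied when they are revealed before the play. For percolation games, Garnier and Ziliotto \cite{GZ} and Attia et al.\ \cite{At} obtain a constant limit from the independence of the payoffs and the homogeneity of the state space; see also \cite{GV}. For ergodic compositions of order preserving and additively homogeneous maps, Kingman's theorem gives the growth rates of the largest and the smallest coordinate (Vincent \cite{Vin}). The other coordinates have been treated for max-plus linear maps by Baccelli \cite{Ba} and Merlet \cite{Me}, and for the class of uniformly topical maps by Bousch and Mairesse \cite{BM}. For an environment which is revealed progressively, Bayraktar, Cosso and Pham \cite{BCP} and Hu, Liang and Tang \cite{HLT} study switching systems driven by a dissipative diffusion. Their equations may be nonlinear in the derivatives, which ours are not, but their assumptions force the limit to be a single constant.

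To our knowledge it has remained open whether the theorems of \cite{BK} and \cite{MN} hold over a general ergodic chain. Our objective is to show that they do. We prove that
\[
w(s)=\lim_{\lambda\to0}v_\lambda(s)=\lim_{T\to\infty}v^T(s)\quad\text{exists for $\mu$-a.e. }s,
\]
and that $w$ is the uniform value. Moreover, if $v_{\lambda,n}$ is the discounted value of the $n$-th finite game obtained by discretizing $S$, then
\[
\lim_{n\to\infty}\ \sup_{0<\lambda\le1}\|v_\lambda-v_{\lambda,n}\|_{L^1(\mu)}=0 .
\]
The limit depends on $s$ only through a cyclic class of the chain, but in general it depends on the controlled state.

The uniformity in $\lambda$ is the difficulty. Since $Y^\lambda$ has size $1/\lambda$, the standard error bound for a change of kernel blows up as $\lambda\to0$. Without mixing, $s_t$ may also carry information on payoffs arbitrarily far in the future. We show that $\lambda Y^\lambda$ nevertheless concentrates around its mean on each cyclic class, uniformly in $F$. The proof is an induction on the dimension. We compare (\ref{disc}) with an equation in which the chain is restarted at a small rate, and we perturb that equation by small deterministic terms. If some perturbation pulls the coordinates far apart, the minimum of two supersolutions splits the system into systems of lower dimension. If none does, the same supersolutions keep the coordinates together, and the problem reduces to the linear mean ergodic theorem.

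The paper is arranged as follows. Section 2 contains the assumptions, a comparison principle and the facts on periodic orbits which we need. In Section 3 we consider general drivers, which need not come from a finite game, and prove the concentration result (Theorem \ref{conc}). In Section 4 we deduce the existence of the limit (Theorem \ref{limit}), its version in continuous time (Corollary \ref{cont}) and its representation by finite games (Theorem \ref{rep}), and we state the existence of the uniform value (Theorem \ref{unif}). Example \ref{ex} shows that $\pi$ cannot be allowed to depend on $s$. The strategies for Theorem \ref{unif} are constructed in the Appendix.

\section{Preliminaries}

For $z\in\R^d$ we write $\tp z=\max_iz_i$, $\bt z=\min_iz_i$, $\spn z=\tp z-\bt z$ and $|z|=\max_i|z_i|$. Inequalities and the operations $\vee$, $\wedge$ are taken coordinatewise, and a real number added to a vector is added to each coordinate. A map $\phi$ is \emph{topical} if it is order preserving and $\phi(z+c)=\phi(z)+c$ for $c\in\R$. Then $\tp(\phi(z)-\phi(z'))\le\tp(z-z')$, so that $\phi$ is nonexpansive for $|\cdot|$.

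All functions on $S$ are bounded and Borel. We put $\|Y\|_1=\int|Y|\,d\mu$ and $\|Y\|_\infty=\sup_S|Y|$. Ergodicity means that $Ph=h$ a.e.\ only if $h$ is a.e.\ constant. Birkhoff's theorem and bounded convergence give
\begin{equation}\label{erg}
\frac1T\sum_{t<T}P^th\to\int h\,d\mu\quad\text{a.e. and in }L^1 .
\end{equation}
Every null set is contained in a null set whose complement is absorbing, and we remove countably many such sets from $S$ when convenient.

\begin{definition}
A driver is a family $F=(F_s)_{s\in S}$ of topical maps of $\R^d$, Borel in $s$, with $\sup_s|F_s(0)|<\infty$. It is simple if it takes finitely many values and $\sup_{s,s',z}|F_s(z)-F_{s'}(z)|<\infty$.
\end{definition}

For a driver $F$ we always write $\bF Y(s)=F_s(PY(s))$. By Jensen's inequality,
\begin{equation}\label{nonexp}
\tp(\bF Y-\bF Y')\le P\tp(Y-Y'),\qquad |\bF Y-\bF Y'|\le P|Y-Y'| .
\end{equation}
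Also $\bF(Y+h)=\bF Y+Ph$ for real valued $h$. By the contraction principle, (\ref{disc}) has a unique solution, and $\lambda\|Y^\lambda\|_\infty\le\sup_s|F_s(0)|$. We call it the $\lambda$-discounted solution for $F$.

\begin{lemma}\label{comp}
Let $r\ge0$ be real valued. If $\bF H\le(1+\lambda)H+r$, then
\[
\tp(Y^\lambda-H)\le\sum_{t\ge0}(1+\lambda)^{-t-1}P^tr,\quad\text{and hence}\quad \lambda\|(\tp(Y^\lambda-H))^+\|_1\le\|r\|_1 .
\]
If $\bF H\ge(1+\lambda)H-r$, the same bounds hold for $\tp(H-Y^\lambda)$. If both inequalities hold, they hold for $|Y^\lambda-H|$.
\end{lemma}
\begin{proof}
By (\ref{nonexp}), $(1+\lambda)\tp(Y^\lambda-H)\le P\tp(Y^\lambda-H)+r$. We iterate this inequality and integrate. The other case is symmetric.
\end{proof}

In Section 4 we use the following assumptions on a driver $F$ on $\R^D$.

\smallskip
\noindent\textbf{(H1)} For every $\eps>0$ there is a simple driver $F'$ such that $\rho(s)=\sup_z|F_s(z)-F'_s(z)|$ is bounded and $\|\rho\|_1\le\eps$.

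\noindent\textbf{(H2)} The maps $F'_s$ in (H1) can be chosen semi-algebraic or, more generally, definable in a common o-minimal structure over the real field.
\smallskip

The driver (\ref{shapley}) satisfies both. Indeed, we approximate $g$ by a function $g'$ with finitely many values, and the value of a matrix game is a semi-algebraic, $1$-Lipschitz function of its entries. From o-minimality we only use the monotonicity theorem \cite{vdD}: a definable function of $\lambda>0$ is monotone near $0$.

The next result is classical; see Nussbaum \cite{Nu}, Sine \cite{Si} and \cite[Chapter 4]{LN}.

\begin{proposition}\label{per}
There is an integer $k\ge1$, depending only on $D$, with the following property. If $d\le D$, $\Sigma\subset\R^d$ is compact and $\phi:\Sigma\to\Sigma$ is nonexpansive for $|\cdot|$, then $\lim_n\phi^{nk}(z)$ exists for every $z\in\Sigma$.
\end{proposition}

By equicontinuity the convergence is uniform. If $\phi$ is onto, so is the limit map, and its values are fixed by $\phi^k$. Hence
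\begin{equation}\label{onto}
\phi(\Sigma)=\Sigma\quad\Longrightarrow\quad\phi^k=\mathrm{id}\ \text{ on }\Sigma .
\end{equation}
We fix this $k$ and put $K=k^{2D+1}$. We need a quantitative form of (\ref{onto}), which is an error bound of Hoffman's type.

\begin{lemma}\label{cycle}
There is $C_0=C_0(D)$ with the following property. Let $d\le D$ and $pk\,|\,K$. Let $(\phi_t)_{t\in\mathbb Z}$ be a $p$-periodic sequence of nonexpansive maps of $\R^d$, and $(m_t)$ a $K$-periodic sequence with $|m_t-\phi_t(m_{t+1})|\le\eta$ for all $t$. Then $|m_{t-pk}-m_t|\le C_0\eta$ for all $t$.
\end{lemma}
\begin{proof}
Fix $t$ and put $z_j=m_{t-jp}$, with $j$ taken modulo $K/p$. For $\phi=\phi_t\circ\dots\circ\phi_{t+p-1}$ we have $|z_{j+1}-\phi(z_j)|\le p\eta$. Therefore
\[
0\le\alpha(z):=\max_{j,l}\big(|z_{j+1}-z_{l+1}|-|z_j-z_l|\big)\le2p\eta .
\]
Consider $\alpha$ and $\beta(z)=|z_k-z_0|$ as functions on $(\R^d)^{K/p}$. If $\alpha(z)=0$, then $z_j\mapsto z_{j+1}$ is a well defined nonexpansive map of a finite set onto itself, and $\beta(z)=0$ by (\ref{onto}). The space is covered by finitely many polyhedral cones on which $\alpha$ and $\beta$ are linear. An inequality $\beta\le C\alpha$ holds on their finitely many generators, and thus everywhere.
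\end{proof}

We also use the cyclic decomposition of an ergodic chain. The operator $P$ acts on the $P^K$-invariant sets as an ergodic automorphism whose order divides $K$. So there are a divisor $\kappa$ of $K$ and a partition of $S$ into \emph{cyclic classes} $S_t$, $t\in\mathbb Z/\kappa\mathbb Z$, such that $P(s,S_{t+1})=1$ on $S_t$ and $P^K$ is ergodic for $\mu_t=\mu(\cdot\,|\,S_t)$. We put
\[
\Pi Y=\int Y\,d\mu_t\quad\text{on }S_t .
\]
A function which is constant on each class is identified with a periodic sequence $(f_t)$; then $(Pf)_t=f_{t+1}$.

\begin{remark}\label{lift}
We can arrange that $\kappa=K$ by adding a clock. On $\{(s,t):t\in\mathbb Z/K\mathbb Z,\ s\in S_t\}$, let $s$ move according to $P$ and let $t$ increase by one. This chain is ergodic for $\frac1K\sum_t\mu_t\otimes\delta_t$ and has $K$ cyclic classes. Lifting functions from $S$ commutes with $P$, $\Pi$ and $\bF$, and it preserves the norms.
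\end{remark}

\section{Backward equations with a general driver}

In this section we suppose that $\kappa=K$, and we fix a finite Borel partition $\mathcal A$ of $S$ which refines the cyclic classes. No definability is assumed.

\begin{definition}
Let $d\le D$, $p\,|\,K$ and $M\ge1$. A driver $F$ on $\R^d$ belongs to $\mathcal D(d,p,M)$ if it is constant on the atoms of $\mathcal A$ and there is a $p$-periodic sequence of topical maps $\bar F_t$ such that
\[
|F_s(z)-\bar F_t(z)|\le M,\quad s\in S_t,\ z\in\R^d .
\]
We call $\bar F$ a skeleton of $F$, and we say that $F$ is centered if $\bar F_t(0)=0$ for all $t$.
\end{definition}

\begin{theorem}\label{conc}
Let $d\le D$, $pk^{2d}\,|\,K$ and $M\ge1$. Then
\[
\lim_{\lambda\to0}\ \sup_{F\in\mathcal D(d,p,M)}\lambda\|Y^\lambda-\Pi Y^\lambda\|_1=0 .
\]
\end{theorem}

It is enough to consider centered drivers. Indeed, let $(y_t)$ be the $p$-periodic solution of $(1+\lambda)y_t=\bar F_t(y_{t+1})$. Then $Y^\lambda-y$ is the $\lambda$-discounted solution for the centered driver $F_s(y_{t+1}+\cdot)-(1+\lambda)y_t$, $s\in S_t$.

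The proof needs four lemmas. We write $q=pk$ and $q'=pk^2$. The first lemma introduces the restarted equation.

\begin{lemma}\label{ref}
Let $F\in\mathcal D(d,p,M)$ be centered, $q\,|\,K$ and $0<\lambda\le\delta\le1$. Let $e$ be a $K$-periodic sequence in $\R^d$ with $|e|\le1$. Then the equation
\begin{equation}\label{restart}
\bF X-X=x-e+\delta(X-\Pi X),\qquad x:=\lambda\Pi X,
\end{equation}
has a unique solution, and the following holds.

{\rm(i)} $|x|\le2M$ and $\delta|X-\Pi X|\le2M$. The solution $X'$ for another sequence $e'$ satisfies $\lambda|X-X'|\le\|e-e'\|_\infty$.

{\rm(ii)} There are $C=C(D,M)$ and a $q$-periodic sequence $f$ such that $|X-f|\le C/\delta$ and $|\bar F_t(f_{t+1})-f_t|\le C/\delta$.
\end{lemma}
\begin{proof}
The equation reads $(1+\delta)X=\bF X+(\delta-\lambda)\Pi X+e$. It defines a contraction with ratio $1-\lambda/(1+\delta)$. This gives existence, uniqueness, $\lambda\|X\|_\infty\le M+1$ and the bound for $X-X'$.

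Let $\osc X=\max_t\sup_{s,s'\in S_t}|X(s)-X(s')|$. We have $\osc PX\le\osc X$, so that $(1+\delta)\osc X=\osc\bF X\le\osc X+2M$. This proves (i).

It follows that $|\bF X-X|\le5M$ and that $m=\Pi X$ satisfies $|\bar F_t(m_{t+1})-m_t|\le10M/\delta$. Let $f$ be $q$-periodic with $f_t=m_t$ for $0\le t<q$. Lemma \ref{cycle} gives $|m-f|\le10KC_0M/\delta$, and (ii) follows.
\end{proof}

A \emph{pattern} is a $q'$-periodic sequence $I=(I_t)$ of nonempty proper subsets of $\{1,\dots,d\}$. There are at most $N=2^{dq'}$ patterns, and there is none if $d=1$. The complements of the $I_t$ form the pattern $I^c$. An inequality holds \emph{on $I$} if, for all $t$ and $s\in S_t$, it holds in the coordinates $i\in I_t$.

\begin{lemma}\label{barrier}
Let $d\ge2$ and $pk^{2d}\,|\,K$, and suppose that Theorem \ref{conc} holds in dimension $d-1$. Given $M$ and $\eta>0$, there are $\delta\in(0,1]$ and $R>0$ with the following property. For all $F,\lambda,e,x,f$ as in Lemma \ref{ref} and every pattern $I$, there are functions $H^\pm$ and $r^\pm\ge0$ such that $|H^\pm-f|\le R$, $\|r^\pm\|_1\le\eta$ and
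\[
\bF H^+-H^+\le x-e+r^+,\qquad \bF H^--H^-\ge x-e-r^-\qquad\text{on }I .
\]
\end{lemma}
\begin{proof}
We construct $H^+$. The function $H^-$ is obtained in the same way from the driver $-F_s(-z)$. After enlarging $I$, we can suppose that each $I_t$ has $d-1$ elements, and we identify $\R^{I_t}$ with $\R^{d-1}$. Let $\iota_t:\R^{I_t}\to\R^d$ be the topical map which completes $z$ by the value $\tp z-2C/\delta$ in the missing coordinate. Put $\xi=X-f$ and
\[
G_s(z)=\big[F_s(f_{t+1}+\iota_{t+1}z)-f_t-x_t+e_t+\delta(\Pi\xi)_t\big]_{I_t},\quad s\in S_t .
\]
The maps $[\bar F_t(f_{t+1}+\iota_{t+1}z)-f_t]_{I_t}$ form a $q'$-periodic skeleton, and Lemma \ref{ref} shows that $G\in\mathcal D(d-1,q',4M+C)$. This class does not depend on $\delta$, and $q'k^{2(d-1)}$ divides $K$. So we can choose $\delta$ in advance such that the $\delta$-discounted solution $h$ for $G$ satisfies
\[
\|r^+\|_1\le\eta,\qquad r^+:=\delta|h-\Pi h| .
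\]
Moreover, $|G_s(0)|\le C_1/\delta$ and $|h|\le C_1/\delta^2$, with $C_1=4M+2C$.

Let $\xi_I$ be the restriction of $\xi$ to the coordinates in $I$. As $|\xi|\le C/\delta$, we have $\iota_{t+1}(P\xi_I)\le P\xi$ on $S_t$. Thus (\ref{restart}) gives $\bG\xi_I\le(1+\delta)\xi_I$. Lemma \ref{comp} yields $h\le\xi_I$, and hence $\Pi h\le\Pi\xi_I$.

Let $R=C_1/\delta^2+2C/\delta$, and put $H^+=f+h$ on $I$ and $H^+=f-R$ on $I^c$. Then $PH^+\le f_{t+1}+\iota_{t+1}(Ph)$ on $S_t$. Consequently, on $I$,
\[
\bF H^+\le\bG h+f+x-e-\delta\Pi\xi=H^++x-e+\delta(h-\Pi\xi)\le H^++x-e+r^+ .\qedhere
\]
\end{proof}

The next lemma says that, along the chain, the normalized solution is asymptotically periodic and determined by its initial value.

\begin{lemma}\label{path}
Let $q'\,|\,K$ and $G\in\mathcal D(d,q,M)$, with discounted solutions $Z^\lambda$. Let $\lambda_n\to0$ and $u^n=\lambda_nZ^{\lambda_n}$, and let the chain start with the law $\mu_0$. There are a subsequence and a $q'$-periodic sequence of continuous maps $\psi_t:\R^d\to\R^d$ such that, for each $t\ge0$,
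\[
u^n(s_t)-\psi_t(u^n(s_0)),\qquad \tp u^n(s_t)-\tp u^n(s_0),\qquad \bt u^n(s_t)-\bt u^n(s_0)
\]
tend to zero in probability along this subsequence.
\end{lemma}
\begin{proof}
The $u^n$ are uniformly bounded. Along a subsequence, the maps $\lambda_n\bar G_t(\cdot/\lambda_n)$ converge locally uniformly to topical maps $\phi_t$, which are $q$-periodic in $t$ and fix $0$. We can also suppose that the process $(u^n(s_t),Pu^n(s_t))_{t\ge0}$ converges in law to some $(U_t,W_t)_{t\ge0}$. The limit law is invariant under the shift by $K$, and
\[
U_t=\phi_t(W_t),\qquad \E[U_{t+1}\,|\,W_t]=W_t .
\]
Let $(U',W')$ be an independent copy and $\varrho_t=|U_t-U'_t|$. Then
\[
\varrho_t\le|W_t-W'_t|\le\E[\varrho_{t+1}\,|\,W_t,W'_t].
\]
Since $\varrho_t$ is a function of $(W_t,W'_t)$, we get $\E[\varrho_t\varrho_{t+1}]\ge\E[\varrho_t^2]$, that is,
\[
\E[(\varrho_{t+1}-\varrho_t)^2]\le\E[\varrho_{t+1}^2]-\E[\varrho_t^2].
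\]
Summing over a period shows that $\varrho_{t+1}=\varrho_t$ a.s. So any two points $(y,z)$, $(y',z')$ in the support of $(U_t,U_{t+1})$ satisfy $|y-y'|=|z-z'|$. Therefore $U_{t+1}$ is a continuous function of $U_t$, and hence of $W_t$. This gives $U_{t+1}=W_t$ and $U_t=\phi_t(U_{t+1})$.

For fixed $t$, the map $\phi=\phi_t\circ\dots\circ\phi_{t+q-1}$ sends the compact set $\bigcup_{j\ge0}\operatorname{supp}U_{t+jq}$ onto itself. By (\ref{onto}), $U_t=\phi^k(U_{t+q'})=U_{t+q'}$. Thus $U_t=\psi_t(U_0)$, where $\psi_t=\phi_t\circ\dots\circ\phi_{q'-1}$ for $0\le t<q'$, extended periodically. Finally, $\tp U_t\le\tp U_{t+1}$ and $\bt U_t\ge\bt U_{t+1}$, because $\phi_t(0)=0$. Both sequences are periodic, so they are constant. The continuous mapping theorem completes the proof.
\end{proof}

\begin{lemma}\label{confine}
Let $G$ and $Z^\lambda$ be as in Lemma \ref{path}, and let $\eps,\eta>0$. Suppose that for every pattern $I$ there are $c_I\in\R$ and functions $h_I^\pm$ and $r_I\ge0$, with $\|r_I\|_1\le\eta$, such that
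\begin{equation}\label{strict}
\bG h_I^+-h_I^+\le c_I-\eps+r_I\ \text{ on }I,\qquad \bG h_I^--h_I^-\ge c_I-r_I\ \text{ on }I^c .
\end{equation}
Then $\limsup_{\lambda\to0}\mu(\spn(\lambda Z^\lambda)>\eps)\le2N\eta/\eps$.
\end{lemma}
\begin{proof}
For $d=1$ the span is zero, so let $d\ge2$. Write $Z=Z^\lambda$ and $u=\lambda Z$, so that $\bG Z=Z+u$. The classes play symmetric roles, and it suffices to prove the bound for $\mu_0(A)$, where $A=\{s\in S_0:\spn u(s)>\eps\}$. We let $\lambda\to0$ along a sequence which realizes the upper limit and for which the conclusion of Lemma \ref{path} holds. Below, $B$ is a large constant independent of $\lambda$.

\smallskip
\noindent\textbf{Step 1.} For a pattern $I$ put $\Theta_I^+=\tp(Z-h_I^+)$, $\Theta_I^-=\tp(h_I^--Z)$ and $\Theta_I=\Theta_I^++\Theta_I^-$. Then $|\Theta_I-\spn Z|\le B$. At a point $s\in S_t$, let $i$ and $j$ be the first coordinates at which the maxima $\Theta_I^+$ and $\Theta_I^-$ are attained. We have
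\begin{equation}\label{near}
u_i\ge\tp u-\lambda B,\qquad u_j\le\bt u+\lambda B,
\end{equation}
and, by (\ref{nonexp}),
\[
\Theta_I^++u_i\le P\Theta_I^++(\bG h_I^+-h_I^+)_i,\qquad
\Theta_I^--u_j\le P\Theta_I^--(\bG h_I^--h_I^-)_j .
\]
We say that $s$ is \emph{$I$-good} if $i\in I_t$ and $j\notin I_t$. Adding the two inequalities and using (\ref{strict}), we obtain
\begin{equation}\label{drift}
P\Theta_I-\Theta_I\ge\eps-2r_I-\lambda B\ \text{ at $I$-good points},\qquad P\Theta_I-\Theta_I\ge-B\ \text{ everywhere}.
\end{equation}

\noindent\textbf{Step 2.} Fix a multiple $T$ of $K$. For $s\in A$ define
\[
I_t(s)=\{i:\psi_t(u(s))_i>\tp u(s)-\eps/2\},
\]
and for a pattern $I$ let $A_I=\{s\in A:I(s)=I\}$. With probability $1-o(1)$, the three differences in Lemma \ref{path} have norm at most $\eps/8$ for all $t<T$. Suppose that this happens, that $s_0\in A$ and that $\lambda B<\eps/8$. Then the first inequality of (\ref{near}) at $s_t$ implies $i\in I_t(s_0)$, and the second implies $j\notin I_t(s_0)$. Hence $I(s_0)$ is a pattern, and $s_0,\dots,s_{T-1}$ are $I(s_0)$-good. In particular $\mu_0(A\setminus\bigcup_IA_I)=o(1)$. Since $\sum_{t<T}\E[r_I(s_t)]\le T\eta$, the Markov property and (\ref{drift}) give
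\begin{equation}\label{gain}
\E\big[1_{A_I}(s_0)\big(\spn Z(s_T)-\spn Z(s_0)\big)\big]\ge(T\eps-2B)\mu_0(A_I)-2T\eta-o(1).
\end{equation}

\noindent\textbf{Step 3.} Let $\Lambda=(\spn Z-\eps/\lambda)^+$. As $s_T$ and $s_0$ have the same law, $\E[\Lambda(s_T)-\Lambda(s_0)]=0$. If $s_0\notin A$, this difference is nonnegative. If $s_0\in A$, it is at least $\spn Z(s_T)-\spn Z(s_0)$, whose conditional expectation given $s_0$ is at least $-(T+2)B$ by (\ref{drift}). So the set $A\setminus\bigcup_IA_I$ contributes at least $-o(1)$, and summing (\ref{gain}) over $I$ yields
\[
0\ge T\eps\,\mu_0(A)-2B-2NT\eta-o(1).
\]
We let $\lambda\to0$, divide by $T\eps$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
We argue by induction on $d$; the argument includes the initial case $d=1$. Let $F^n\in\mathcal D(d,p,M)$ be centered, let $\lambda_n\to0$, and let $Y^n$ be the corresponding discounted solutions. Fix $\eps\in(0,1)$. It suffices to find a subsequence and $K$-periodic sequences $y^n$ such that
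\begin{equation}\label{goal}
\limsup_n\|\lambda_nY^n-y^n\|_1\le14M\eps ,
\end{equation}
because $\lambda_n\|Y^n-\Pi Y^n\|_1\le2\|\lambda_nY^n-y^n\|_1$.

\smallskip
\noindent\textbf{Step 1.} Put $\eta=\eps^2/(6N)$ and take $\delta,R$ from Lemma \ref{barrier}. If $d=1$, take $\delta=1$. Let $\mathcal E$ consist of $0$ and of the sequences $\eps1_I$, where $I$ is a pattern. For $e\in\mathcal E$ and large $n$, Lemma \ref{ref} applied to $F^n$ and $\lambda_n$ gives $X^{e,n}$, $x^{e,n}$ and $f^{e,n}$. We omit the index $e$ when $e=0$. By that lemma,
\begin{equation}\label{close}
|x^{e,n}-x^n|\le\eps,\qquad \lambda_nf^{e,n}=x^{e,n}+o(1).
\end{equation}
The $q$-periodic sequence $\Delta^{e,n}=f^{e,n}-f^n$ satisfies
\[
\tp\Delta^{e,n}_t\le\tp\Delta^{e,n}_{t+1}+2C/\delta,\qquad \bt\Delta^{e,n}_t\ge\bt\Delta^{e,n}_{t+1}-2C/\delta .
\]
So $\tp\Delta^{e,n}_t$ and $\bt\Delta^{e,n}_t$ vary with $t$ by at most $2KC/\delta$. After passing to a subsequence, either $\spn\Delta_0^{e,n}\to\infty$ for some $e\in\mathcal E$, or these spans are bounded for all $e\in\mathcal E$. For $d=1$ only the second case occurs.

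\smallskip
\noindent\textbf{Step 2.} Suppose that $\spn\Delta_0^{e,n}\to\infty$. The intervals $[\bt\Delta^{e,n}_t,\tp\Delta^{e,n}_t]$ have a common part whose length tends to infinity. For large $n$ it contains a number $\ell_n$ at distance more than $2R$ from all the coordinates of all the $\Delta^{e,n}_t$. The sets $I_t=\{i:\Delta^{e,n}_{t,i}>\ell_n\}$ form a pattern. Let $H^\pm_{e,I}$ denote the functions of Lemma \ref{barrier}, and put
\[
\overline H=H^+_{0,I}\wedge(H^+_{e,I^c}-\ell_n),\qquad \underline H=H^-_{0,I^c}\vee(H^-_{e,I}-\ell_n).
\]
By the choice of $\ell_n$, we have $\overline H=H^+_{0,I}$ on $I$ and $\overline H=H^+_{e,I^c}-\ell_n$ on $I^c$. Let $\bF_n$ be the operator associated with $F^n$. It is order preserving, so Lemma \ref{barrier} and (\ref{close}) give, in all coordinates,
\[
\bF_n\overline H-\overline H\le x^n+2\eps+r,\qquad\text{with }\|r\|_1\le2\eta\le\eps .
\]
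By (\ref{close}), $\lambda_n|\ell_n|\le\eps+o(1)$, and hence $|\lambda_n\overline H-x^n|\le2\eps+o(1)$. Thus $\bF_n\overline H\le(1+\lambda_n)\overline H+4\eps+r+o(1)$, and Lemma \ref{comp} yields
\[
\|(\tp(\lambda_nY^n-x^n))^+\|_1\le7\eps+o(1).
\]
In the same way $\underline H$ gives this bound for $\tp(x^n-\lambda_nY^n)$. So (\ref{goal}) holds with $y^n=x^n$.

\smallskip
\noindent\textbf{Step 3.} Suppose now that all the spans are bounded. With $\ell^{e,n}=\tp\Delta_0^{e,n}$, the sequences $\Delta^{e,n}-\ell^{e,n}$ are bounded. By (\ref{close}) we can assume that $x^{e,n}-x^n$ converges to a real constant $c_e$, for each $e\in\mathcal E$. Define
\[
G^n_s(z)=F^n_s(f^n_{t+1}+z)-f^n_t-x^n_t,\quad s\in S_t .
\]
For every function $h$ and every real number $\ell$, the associated operator satisfies
\begin{equation}\label{conj}
\bG_nh-h=\bF_nH-H-x^n,\qquad H=f^n+h+\ell .
\end{equation}
We have $G^n\in\mathcal D(d,q,3M)$, with skeleton $\bar F^n_t(f^n_{t+1}+\cdot)-f^n_t$, and these maps are bounded at $0$ uniformly in $n$. As $\mathcal A$ is finite, a subsequence of $G^n$ converges locally uniformly in $z$, and uniformly in $s$, to some $G\in\mathcal D(d,q,3M)$.

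Let $I$ be a pattern and $e=\eps1_I$. The functions $H^+_{e,I}-f^n-\ell^{e,n}$ and $H^-_{e,I^c}-f^n-\ell^{e,n}$ are bounded uniformly in $n$. By (\ref{conj}), for any sufficiently large $n$ they satisfy (\ref{strict}) for $G$, with $c_I=c_e$ and $r_I=r^++r^-+\eta$. Lemma \ref{confine}, applied with $3\eta$, shows that the discounted solutions for $G$ satisfy
\[
\limsup_{\lambda\to0}\mu(\spn(\lambda Z^\lambda)>\eps)\le\eps .
\]
Moreover, $\xi^n=X^n-f^n$ is bounded uniformly in $n$, and $|\bG_n\xi^n-\xi^n|\le2M$. Comparing $Z^\lambda$ with $\xi^n$ for one large $n$, we get $|\lambda Z^\lambda|\le3M$ for small $\lambda$. So we can fix $\lambda$ such that $u=\lambda Z^\lambda$ satisfies
\[
\|u-\tp u\|_1=\int\spn u\,d\mu\le\eps+6M\cdot2\eps\le13M\eps .
\]

\noindent\textbf{Step 4.} It remains to average the real function $\beta=\tp u$. Let $c=\int\beta\,d\mu$ and $\chi=\frac1T\sum_{j=1}^T\sum_{t<j}P^t\beta$. Then $\beta+P\chi-\chi=\frac1T\sum_{j=1}^TP^j\beta$. By (\ref{erg}) we can fix $T$ such that this function is within $\eps$ of $c$ in $L^1$. For $h=Z^\lambda+\chi$ we have $\bG h-h=u+P\chi-\chi$, and therefore
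\[
\|\bG h-h-c\|_1\le14M\eps .
\]
Put $H^n=f^n+h+c/\lambda_n$. Then $\lambda_nH^n=x^n+c+o(1)$, and (\ref{conj}) gives
\[
\|\bF_nH^n-(1+\lambda_n)H^n\|_1\le14M\eps+o(1).
\]
By Lemma \ref{comp}, (\ref{goal}) holds with $y^n=x^n+c$.
\end{proof}

\section{Convergence problem for the stochastic game}

We return to a chain with any number $\kappa$ of cyclic classes. Let $(\mathcal G_n)$ be an increasing sequence of finite Borel partitions which refine the cyclic classes and generate the Borel $\sigma$-field. We can suppose that their atoms have positive measure. As in Ulam's method, we put
\[
P_nY=\E_\mu[PY\,|\,\mathcal G_n].
\]
This is a Markov kernel which preserves $\mu$ and sends $S_t$ to $S_{t+1}$. Lemmas \ref{comp} and \ref{ref} used only these properties, so they apply to $P_n$.

\begin{proposition}\label{approx}
Let $F$ be a simple driver on $\R^D$ which is constant on the atoms of some $\mathcal G_{n_0}$, and let $\eps>0$. There is $\delta\in(0,1]$ such that the following holds for all large $n$ and all $\lambda\in(0,\delta]$. The solution $X^\lambda$ of
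\begin{equation}\label{finite}
F_s(P_nX^\lambda(s))=(1+\lambda)X^\lambda(s)+(\delta-\lambda)\xi^\lambda(s),\qquad \xi^\lambda:=X^\lambda-\Pi X^\lambda,
\end{equation}
is $\mathcal G_n$-measurable, $\lambda X^\lambda$ and $\xi^\lambda$ are bounded uniformly in $\lambda$, and the function
\[
r^\lambda=\delta|\xi^\lambda|+|P\xi^\lambda-P_n\xi^\lambda|
\]
satisfies $\|r^\lambda\|_1\le\eps$ and $|\bF X^\lambda-(1+\lambda)X^\lambda|\le r^\lambda$.
\end{proposition}
\begin{proof}
By Remark \ref{lift} we can suppose that $\kappa=K$. With $\mathcal A=\mathcal G_{n_0}$, the driver $F$ is a centered element of $\mathcal D(D,1,M)$ for some $M$. Equation (\ref{finite}) is (\ref{restart}) for the kernel $P_n$ and $e=0$. The contraction which defines it preserves $\mathcal G_n$-measurability, and Lemma \ref{ref} gives the uniform bounds. The last inequality of the statement follows from (\ref{finite}), since $P\Pi=P_n\Pi$. It remains to estimate $r^\lambda$.

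Let $m=\Pi X^\lambda$ and $G_s(z)=F_s(m_{t+1}+z)-(1+\lambda)m_t$ for $s\in S_t$. Then $(1+\delta)\xi^\lambda(s)=G_s(P_n\xi^\lambda(s))$, and in particular $|G_s(0)|\le6M/\delta$. Let $h^G$ be the $\delta$-discounted solution for $G$ and the true kernel $P$. Then $m+h^G$ is the $\delta$-discounted solution for the driver $F_s+(\delta-\lambda)m_t$. By Lemma \ref{ref}(ii), this driver belongs to $\mathcal D(D,k,M+C)$, with skeleton $\bar F+(\delta-\lambda)f_t$. Since $k\cdot k^{2D}=K$, Theorem \ref{conc} allows us to fix $\delta$, independently of $n$ and $\lambda$, such that
\[
\delta\|h^G-\Pi h^G\|_1\le\eps/2 .
\]

The drivers which are constant on the atoms of $\mathcal A$ and satisfy $|G_s(0)|\le6M/\delta$ form a compact set for locally uniform convergence. By Lemma \ref{comp}, $G\mapsto h^G$ is continuous on it. Thus the functions $Ph^G$ form a compact subset of $L^1$, and the martingale convergence theorem gives
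\[
\eta_n:=\sup_G\|P_nh^G-Ph^G\|_1\to0 .
\]
Lemma \ref{comp} for $P_n$ yields $\delta\|\xi^\lambda-h^G\|_1\le\eta_n$. As $\Pi\xi^\lambda=0$, we conclude that
\[
\delta\|\xi^\lambda\|_1\le\eps/2+2\eta_n,\qquad \|P\xi^\lambda-P_n\xi^\lambda\|_1\le\eta_n+2\eta_n/\delta .\qedhere
\]
\end{proof}

\begin{theorem}\label{limit}
Let the driver $F$ satisfy {\rm(H1)} and {\rm(H2)}. Then there is a function $w:S\to\R^D$, constant on each cyclic class, such that
\[
\lim_{\lambda\to0}\lambda Y^\lambda=\lim_{T\to\infty}\frac1T\bF^T0=w\quad\mu\text{-a.e.}
\]
In particular, $w$ is a constant vector if $P^K$ is ergodic.
\end{theorem}
\begin{proof}
\textbf{Step 1.} Fix $\eps>0$, and take $F'$ and $\rho$ from (H1) and (H2). We apply Proposition \ref{approx} to $F'$, with partitions on whose atoms $F'$ is constant, and we fix a large $n$. Then (\ref{finite}) is a finite system of definable equations with a unique solution. So $z^\lambda=\lambda X^\lambda$ and $\xi^\lambda$ are bounded definable curves in a space of finite dimension. Near $\lambda=0$ their coordinates are monotone, and they have limits $z^0$ and $\xi^0$. Since $z^\lambda-\Pi z^\lambda=\lambda\xi^\lambda$, the function $z^0$ is constant on each class. Put
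\[
r=\rho+\delta|\xi^0|+|P\xi^0-P_n\xi^0|+\eps .
\]
There is $\lambda_0>0$ such that, for $\lambda\le\lambda_0$,
\begin{equation}\label{resid}
|\bF X^\lambda-(1+\lambda)X^\lambda|\le\rho+r^\lambda\le r,\qquad \|r\|_1\le3\eps .
\end{equation}

\noindent\textbf{Step 2.} By Lemma \ref{comp}, $|\lambda Y^\lambda-z^\lambda|\le\lambda\sum_t(1+\lambda)^{-t-1}P^tr$. These Abel means have the same limit as the means in (\ref{erg}). Hence
\[
\limsup_{\lambda\to0}|\lambda Y^\lambda-z^0|\le3\eps\quad\text{a.e.}
\]

\noindent\textbf{Step 3.} For the finite horizon we adapt the argument of Neyman \cite{Ne}. Let $E_T=|\bF^T0-Tz^{1/T}|$. For $T\ge1/\lambda_0$, (\ref{nonexp}) and (\ref{resid}) with $\lambda=1/T$ give
\[
E_{T+1}\le PE_T+r+(T+1)\|z^{1/T}-z^{1/(T+1)}\|_\infty .
\]
By monotonicity, $\sum_T\|z^{1/T}-z^{1/(T+1)}\|_\infty<\infty$. Kronecker's lemma and (\ref{erg}) then yield $\limsup_T|\frac1T\bF^T0-z^0|\le3\eps$ a.e.

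Finally we let $\eps\to0$ along a sequence. By Step 2 the corresponding functions $z^0$ form a Cauchy sequence. Their limit $w$ has the stated properties, and
\begin{equation}\label{zw}
|z^0-w|\le3\eps .\qedhere
\end{equation}
\end{proof}

The theorem carries over to continuous time. Let $(Q_t)_{t\ge0}$ be a measurable Markov semigroup on $S$ with an ergodic invariant probability $\mu$, for instance that of a degenerate diffusion. Let $R_\alpha=\int_0^\infty e^{-\alpha t}Q_t\,dt$. We write $F(V)(s)=F_s(V(s))$ and denote by $V^\lambda$ the unique bounded solution of $V=R_{1+\lambda}F(V)$. Then $\mathcal Y_t=V^\lambda(s_t)$ solves the system of backward equations
\[
\mathcal Y_t=\E\Big[\mathcal Y_T+\int_t^T\big(\varphi(s_\tau,\mathcal Y_\tau)-\lambda\mathcal Y_\tau\big)d\tau\,\Big|\,\mathcal F_t\Big],\quad 0\le t\le T<\infty,
\]
where $\varphi(s,z)=F_s(z)-z$ and $(\mathcal F_t)$ is the filtration of the process. After a linear change of time, $z+\varphi(s,z)$ is topical whenever $\varphi$ is uniformly Lipschitz in $z$, depends only on the differences $z_i-z_j$, and $\varphi_i$ is nondecreasing in $z_j$ for $j\ne i$.

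\begin{corollary}\label{cont}
Under {\rm(H1)} and {\rm(H2)}, $\lambda V^\lambda$ converges $\mu$-a.e.\ to a constant vector.
\end{corollary}
\begin{proof}
Take $P=R_1$. The operator $P^K$ is an average, with positive density, of the $L^2$-contractions $Q_t$. So $P^Kh=h$ forces $Q_th=h$ for almost all $t$, and hence for all $t$. Thus $P^K$ is ergodic, and $z^0$ in the preceding proof is constant.

By the resolvent identity, $U=PX^\lambda$ satisfies $U=R_{1+\lambda}(X^\lambda+\lambda U)$. By (\ref{resid}),
\[
|X^\lambda+\lambda U-F(U)|\le r+|Pz^\lambda-z^\lambda|=r+o(1).
\]
Hence $|V^\lambda-U|\le R_{1+\lambda}(|V^\lambda-U|+r+o(1))$. Since $\sum_{j\ge1}R_{1+\lambda}^j=R_\lambda=\sum_{j\ge1}(1-\lambda)^{j-1}P^j$, iteration and (\ref{erg}) give $\limsup_\lambda|\lambda V^\lambda-z^0|\le3\eps$ a.e. We conclude with (\ref{zw}).
\end{proof}

We now come back to the game of Section 1. Let $\Gamma_n$ be the finite stochastic game with state space $\mathcal G_n\times\{1,\dots,D\}$ and payoff $g^n=\E_\mu[g\,|\,\mathcal G_n]$. Its second state moves according to $\pi$, and its first state moves from the atom $E$ to the atom $E'$ with probability $\mu(E)^{-1}\int_EP(s,E')\,d\mu(s)$. Let $v_{\lambda,n}$ be its discounted value, regarded as a function on $S$. By \cite{BK} it has a limit $w_n$ as $\lambda\to0$.

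\begin{theorem}\label{rep}
The values $v_\lambda$ and $v^T$ converge $\mu$-a.e.\ to the same function $w$, which is constant on each cyclic class. Moreover,
\[
\lim_{n\to\infty}\ \sup_{0<\lambda\le1}\|v_\lambda-v_{\lambda,n}\|_1=0,\qquad\text{and}\qquad w=\lim_{n\to\infty}w_n\ \text{ in }L^1(\mu).
\]
\end{theorem}
\begin{proof}
The first assertion is Theorem \ref{limit}. Denote by $v_\lambda(g,P)$ the discounted value for the payoff $g$ and the kernel $P$, so that $v_{\lambda,n}=v_\lambda(g^n,P_n)$. By Lemma \ref{comp} it is $1$-Lipschitz in $g$ for the $L^1$-norm, and $g^n\to g$ in $L^1$. It is therefore enough to show that, for fixed $n_0$,
\[
\sup_{0<\lambda\le1}\|v_\lambda(g^{n_0},P)-v_\lambda(g^{n_0},P_n)\|_1\to0 .
\]
We apply Proposition \ref{approx} to the driver of $g^{n_0}$. For $\lambda\le\delta$ and large $n$, Lemma \ref{comp} shows that both functions are within $\eps$ of $\lambda X^\lambda$ in $L^1$. For $\lambda\in[\delta,1]$ their distance is at most $\|P_nY^\lambda-PY^\lambda\|_1$, where $Y^\lambda=v_\lambda(g^{n_0},P)/\lambda$. This tends to zero uniformly, because $\lambda\mapsto Y^\lambda$ is continuous on $[\delta,1]$. The formula for $w$ follows by letting $\lambda\to0$.
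\end{proof}

\begin{theorem}\label{unif}
For $\mu$-a.e.\ $s$ and every $i$, the game starting from $(s,i)$ has the uniform value $w_i(s)$. That is, for every $\eps>0$ there are strategies $\sigma^*$, $\tau^*$ and $T_0$ such that, for all $T\ge T_0$ and all strategies $\sigma$, $\tau$,
\[
\E_{\sigma^*,\tau}\Big[\frac1T\sum_{t<T}g_t\Big]\ge w_i(s)-\eps,\qquad \E_{\sigma,\tau^*}\Big[\frac1T\sum_{t<T}g_t\Big]\le w_i(s)+\eps .
\]
The strategies $\sigma^*$ and $\tau^*$ observe the environment only through a finite partition of $S$, although the opponent observes it completely.
\end{theorem}

The proof is given in the Appendix.

\begin{remark}
The Markov property is no restriction on the public information. If the payoffs are functions of a stationary ergodic sequence of public signals, we take for $s_t$ the infinite history of the signals up to time $t$. This covers payoffs without forecast, payoffs with noisy or finite forecasts, and payoffs known in advance. In the last case $P$ comes from a map $\theta$, and Theorem \ref{limit} gives the almost sure growth rate of every coordinate of $F_s\circ F_{\theta s}\circ\dots\circ F_{\theta^{T-1}s}(0)$.
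\end{remark}

\begin{remark}
Assumption (H2) cannot be dropped from Theorem \ref{limit}, even if $S$ is a point \cite{Vi}. The limit can depend on the cyclic class: let both $s_t$ and $i_t$ alternate between $1$ and $2$, with payoff $1_{\{s=i\}}$. For $D=1$ the theorem is (\ref{erg}), so the exceptional null set is necessary and there is no general rate of convergence.
\end{remark}

\begin{example}\label{ex}
If $\pi$ depends on $s$, the limit may fail to exist even for an i.i.d.\ environment. The following game is modelled on those of \cite{SV} and \cite{Zi}. The states are $0$, $1$ and two absorbing states $0^*$, $1^*$, with payoffs $0,1,0,1$. Let $s=(\alpha,\beta)$, where $\alpha=2^{-j}$ with probability $2^{-j}$, $j\ge1$, and $\beta$ is uniform on $[0,1]$. In state $0$, Player 1 may stay or leave. Leaving leads to $0^*$ with probability $\alpha$ and to $1$ otherwise. In state $1$, Player 2 may stay or leave. Leaving leads to $1^*$ with probability $\beta$ and to $0$ otherwise.

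Let $m_0,m_1$ be the $\mu$-means of $v_\lambda$ in the states $0$ and $1$, and $\Delta=m_1-m_0$. Equation (\ref{disc}) gives
\[
\lambda m_0=\E[(\Delta-\alpha m_1)^+],\qquad \lambda(1-m_1)=\E[(\Delta-\beta(1-m_0))^+].
\]
These equations force $\Delta>0$. The last expectation is then $\Delta^2/(2(1-m_0))$, and so $\Delta^2\le2\lambda$. With $J(x)=\E[(x-\alpha)^+]$ and $x=\Delta/m_1\in(0,1]$, we obtain
\[
\frac{m_0m_1}{(1-m_0)(1-m_1)}=\frac{2J(x)}{x^2}.
\]
On $(0,1]$ the function $J$ is piecewise linear and $J(x/2)=J(x)/4$. So the right-hand side is a positive, nonconstant, periodic function of $\log x$. It follows that $m_0$ and $m_1$ stay away from $0$ and $1$, and that $x$ tends to $0$ continuously as $\lambda\to0$. Hence $m_0$ has no limit.
\end{example}

\section{Appendix: Proof of Theorem \ref{unif}}

We use the construction of Mertens and Neyman \cite{MN}, with fictitious payoffs which absorb the errors in (\ref{resid}). By symmetry it suffices to treat Player 1.

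\smallskip
\noindent\textbf{Step 1.} We keep the notation of the proof of Theorem \ref{limit}, where $F'$ is now the driver of a $\mathcal G_n$-measurable payoff $g'$. Let $\mathcal H_t$ be the history before the actions of stage $t$. Player 1 uses an $\mathcal H_t$-measurable parameter $\lambda_t\le\lambda_0$, defined below, and plays an optimal mixed action in the matrix game whose value is $F'_{s_t}(P_nX^{\lambda_t}(s_t))_{i_t}$. Put $\zeta_t=z^{\lambda_t}_{i_t}(s_t)$ and
\[
\tilde g_t=g'(s_t,i_t,a_t,b_t)+\delta|\xi^{\lambda_t}(s_t)|+\big(P_n\xi^{\lambda_t}(s_t)-\xi^{\lambda_t}(s_{t+1})\big)_{i_{t+1}} .
\]
Since $\Pi X^\lambda(s_{t+1})=P_n\Pi X^\lambda(s_t)$, we have
\[
\tilde g_t+X^{\lambda_t}_{i_{t+1}}(s_{t+1})=g'(s_t,i_t,a_t,b_t)+\delta|\xi^{\lambda_t}(s_t)|+\big(P_nX^{\lambda_t}(s_t)\big)_{i_{t+1}} .
\]
Thus (\ref{finite}) gives, against every strategy of Player 2,
\begin{equation}\label{one}
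\E\big[z^{\lambda_t}_{i_{t+1}}(s_{t+1})-\zeta_t+\lambda_t(\tilde g_t-\zeta_t)\,\big|\,\mathcal H_t\big]\ge0 .
\end{equation}
Given $\mathcal H_t$, the variable $s_{t+1}$ has the law $P(s_t,\cdot)$ and is independent of $i_{t+1}$. So (\ref{resid}) yields
\begin{equation}\label{fict}
\E[\tilde g_t-g_t\,|\,\mathcal H_t]\le r(s_t).
\end{equation}

\noindent\textbf{Step 2.} Let $B$ be a bound for $|\tilde g_t-\zeta_t|+3\eps$ which is valid for all $\lambda_t\le\lambda_0$. The curve $z^\lambda$ is bounded and semi-algebraic. Its Puiseux expansion gives $\|\partial_\lambda z^\lambda\|_\infty=O(\lambda^{\alpha-1})$ for some $\alpha\in(0,1)$. Put $\lambda(y)=y^{-1-\alpha}$ and $\Phi(y)=\int_y^\infty\lambda(y')\,dy'$. Then
\[
\|\partial_yz^{\lambda(y)}\|_\infty=O(y^{-1-\alpha-\alpha^2})=o(\lambda(y)).
\]
We can therefore choose $L$ so large that $\lambda(L)\le\lambda_0$, $\Phi(L)\le\eps$, $\|z^{\lambda(L)}-z^0\|_\infty\le\eps$ and, for $y,y'\ge L$ with $|y'-y|\le B$,
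\begin{equation}\label{slow}
\|z^{\lambda(y')}-z^{\lambda(y)}\|_\infty\le\eps\lambda(y),\qquad \Phi(y)-\Phi(y')\ge\lambda(y)(y'-y-\eps).
\end{equation}
We define
\[
y_0=L,\qquad y_{t+1}=\max(L,\ y_t+\tilde g_t-\zeta_t+3\eps),\qquad\lambda_t=\lambda(y_t).
\]
This strategy depends on the environment only through the atoms of $\mathcal G_n$ which it visits.

\smallskip
\noindent\textbf{Step 3.} The process $\Psi_t=\zeta_t-\Phi(y_t)$ is bounded. From (\ref{one}), (\ref{slow}) and $y_{t+1}-y_t\ge\tilde g_t-\zeta_t+3\eps$ we get
\[
\E[\Psi_{t+1}-\Psi_t\,|\,\mathcal H_t]\ge\eps\lambda_t .
\]
Hence $\E[\zeta_t]\ge\Psi_0\ge z^0_i(s)-2\eps$, and $\sum_t\E[\lambda_t]$ is bounded uniformly over the strategies of Player 2. The same is then true for the expected number of stages with $y_t=L$. We sum the inequalities
\[
y_{t+1}-y_t\le\tilde g_t-\zeta_t+3\eps+B1_{\{y_{t+1}=L\}}
\]
over $t<T$, and use $y_T\ge y_0$ and (\ref{fict}). This gives a constant $B'$, independent of $T$ and of the strategy of Player 2, such that
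\[
\E\Big[\frac1T\sum_{t<T}g_t\Big]\ge z^0_i(s)-5\eps-\frac1T\sum_{t<T}P^tr(s)-\frac{B'}T .
\]
By (\ref{erg}), (\ref{resid}) and (\ref{zw}), for $\mu$-a.e.\ $s$ the right-hand side is at least $w_i(s)-12\eps$ for all large $T$. Taking $\eps\to0$ along a sequence, we obtain a single exceptional null set. \qed

\end{document}
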